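\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{proofs}[1][Proof]{\noindent{\bf #1.}\hspace*{1em}}{\hfill$\Box$\bigskip}
\newcommand{\best}{\mathrm{top}}

\title{What to Leave Out: The Complexity of Making\\ Proportional Division Possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
When $n$ agents rank $m$ indivisible items, there may be no way to give each agent a proportional share. We study the problem of deleting as few items as possible so that a proportional allocation exists. Dorn, de Haan, and Schlotter solved this control problem in polynomial time for three agents. They asked whether the same is possible for every fixed number of agents and, if so, whether the problem is fixed-parameter tractable in that number. We answer both questions. The problem can be solved in time $m^{O(n^2)}$, even when items have deletion costs. It is W[1]-hard with respect to $n$, and under the Exponential Time Hypothesis no algorithm solves it in time $f(n)\,m^{o(n^2)}$, so the exponent is optimal up to a constant factor. We also complete the classification of the variant in which the allocation is fixed in advance: it is NP-complete for every number of agents from three on.
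\end{abstract}

\section{Introduction}

Heirs who divide an estate, or colleagues who divide a set of courses, can usually rank the items more reliably than they can price them. A natural goal is then an allocation that gives each of the $n$ agents at least $1/n$ of the total value, whichever additive valuations lie behind the rankings. Such an allocation is called \emph{proportional}. Bipartite matching decides whether one exists and finds it if it does~\cite{PW12,AGMW15}. However, proportional allocations need not exist. Two agents with the same favorite item already rule them out. A mediator can respond by setting some items aside, and will want to set aside as few as possible.

This is a \emph{control} problem in the sense that Bartholdi, Tovey, and Trick~\cite{BTT92} introduced for elections: an organizer changes the instance and leaves the preferences alone. Aziz, Schlotter, and Walsh~\cite{ASW16} brought control to fair division and gave polynomial-time algorithms for two agents. Dorn, de Haan, and Schlotter~\cite{DHS21} studied the problem above under the name \emph{Proportionality by Item Deletion}. Their main result is a polynomial-time algorithm for three agents. They also showed that, for an unbounded number of agents, the problem is NP-hard and is W[3]-hard with respect to the number of deletions. They left open the complexity for every fixed $n\geq 4$, and asked whether the problem might even be fixed-parameter tractable in~$n$. For the variant in which each item's recipient is fixed in advance, they proved tractability for two agents and NP-hardness for six. To our knowledge these have remained the best results.

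In this paper we settle all of the remaining cases. Table~\ref{tab:results} lists the results.

\begin{table}[t]
\centering
\small
\begin{tabular}{||l||l|l||}
\hline\hline
Number of agents & Allocation chosen freely & Allocation fixed in advance\\
\hline\hline
$n=2$ & P & P\\ \hline
$n=3$ & P & {\bf NP-complete}\\ \hline
$n=4,5$ & {\bf P} & {\bf NP-complete}\\ \hline
fixed $n\geq 6$ & {\bf P} & NP-complete\\ \hline
$n$ as a parameter & {\bf W[1]-hard; time} $\boldsymbol{m^{O(n^2)}}$, & NP-complete for constant $n$\\
 & {\bf with optimal exponent} & \\
\hline\hline
\end{tabular}
\caption{Complexity of deleting items to achieve proportionality. Boldface marks what is proved here. The other entries are from~\cite{ASW16,DHS21}. Optimality of the exponent is up to a constant factor and assumes the Exponential Time Hypothesis.}
\label{tab:results}
\end{table}

The difficulty is that a deletion moves every later item up in every ranking, so removing one obstacle can create others far away. Like Dorn, de Haan, and Schlotter, we describe the obstacles through Hall's theorem. Our algorithm rests on the observation that an obstacle arises only where the agents nearly agree on the set of items ranked so far, up to $O(n^2)$ exceptions. Between two such places, any $n$ deleted items can be put back together without harm. An optimal solution therefore splits into stretches that each have a description of length $O(n^2)$, and a shortest-path computation assembles them. The lower bound shows that this much information is really needed: $n$ agents can carry $\Omega(n^2)$ independent choices down their rankings and compare them later.

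\section{Preliminaries}

An instance has a set $N$ of $n\geq 2$ agents and a set $I$ of $m$ items. Each agent has a strict ranking of~$I$. For $K\subseteq I$ and $x\in N$, let $\best_x(K,i)$ be the set of the $i$ items of $K$ that $x$ ranks highest. This set is empty if $i\leq 0$. We write $[q]$ for $\{1,\dots,q\}$.

An \emph{allocation} of $K$ is a map $\pi:K\to N$. It is \emph{proportional} if, for every agent $x$ and every $i\in[|K|]$, at least $i/n$ items of $\best_x(K,i)$ go to~$x$. This is equivalent to the description by valuations given in the introduction~\cite{AGMW15}. We call $K$ \emph{feasible} if it has a proportional allocation. The empty set is feasible.

Taking $i=|K|$ shows that in a proportional allocation every agent receives exactly $|K|/n$ items. So let $|K|=qn$. A \emph{slot} is a pair $(x,j)\in N\times[q]$, and the items \emph{eligible} for it are those in $\best_x(K,(j-1)n+1)$. An allocation of $K$ is proportional exactly if, for every slot $(x,j)$, agent $x$ receives a $j$th best item and that item is eligible for $(x,j)$. Hence $K$ is feasible exactly if its slots can be matched to distinct eligible items. The eligible sets of any one agent are nested, so Hall's theorem takes the following form (see~\cite{AGMW15,DHS21}).

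\begin{lemma}\label{lem:hall}
A set $K$ of $qn$ items is feasible if and only if every vector $(j_x)_{x\in N}\in\{0,\dots,q\}^N$ satisfies
\[
\Bigl|\bigcup_{x\in N}\best_x\bigl(K,(j_x-1)n+1\bigr)\Bigr|\;\geq\;\sum_{x\in N}j_x .
\]
\end{lemma}

For W[1]-hardness, fixed-parameter tractability, and the Exponential Time Hypothesis (ETH), see~\cite{CFK15}.

\section{Results}\label{sec:results}

We state the two control problems in turn, each with what was known and what we prove. Following~\cite{BTT92}, we speak of \emph{vulnerability} to control when the decision problem is in P and of \emph{resistance} when it is NP-complete.

\subsubsection*{Proportionality by Item Deletion}

\begin{description}
\item[Given:] Agents $N$, items $I$, each agent's ranking of $I$, and a nonnegative integer~$b$.
\item[Question:] Is there a feasible set $K\subseteq I$ with $|I-K|\leq b$?
\end{description}

For example, if two agents rank three items as $e>f>g$ and $e>g>f$, then $I$ is not feasible, but deleting $e$ leaves a feasible set. In the version with costs, each item has a nonnegative rational deletion cost, and the total cost of $I-K$ is to be minimized.

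Vulnerability was known for $n\leq 3$~\cite{ASW16,DHS21}. We prove it for every fixed~$n$.

\begin{theorem}\label{thm:algorithm}
Proportionality by Item Deletion can be solved in time $m^{O(n^2)}$. With deletion costs, a cheapest set of deletions and a proportional allocation of the remaining items can be found in time $m^{O(n^2)}$ times a polynomial in the input length.
\end{theorem}

The dependence of the exponent on $n$ cannot be removed, or even improved in order.

\begin{theorem}\label{thm:lower}
Proportionality by Item Deletion is \textup{W[1]}-hard when parameterized by the number $n$ of agents. Unless ETH fails, it cannot be solved in time $f(n)\,m^{o(n^2)}$ for any computable function~$f$.
\end{theorem}

\subsubsection*{Proportionality by Item Deletion with a Fixed Allocation}

\begin{description}
\item[Given:] Agents $N$, items $I$, each agent's ranking of $I$, an allocation $\pi:I\to N$, and a nonnegative integer~$b$.
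\item[Question:] Is there a set $K\subseteq I$ with $|I-K|\leq b$ such that the restriction of $\pi$ to $K$ is proportional?
\end{description}

Here the mediator may cancel parts of a plan but may not reassign anything. Vulnerability holds for two agents and resistance holds for six~\cite{DHS21}. We show that the change occurs at three.

\begin{theorem}\label{thm:fixed}
For every fixed $n\geq 3$, Proportionality by Item Deletion with a Fixed Allocation is \textup{NP}-complete.
\end{theorem}

So for every fixed $n\geq3$, the freedom to choose the allocation makes the difference between resistance and vulnerability.

\section{Proofs}

We begin with the structure of optimal solutions and the algorithm that it yields. We then turn to the two reductions.

\subsection{Proving Vulnerability}

\subsubsection{The Structure of an Optimal Solution}

A \emph{cut} is a tuple $P=(P_x)_{x\in N}$ in which $P_x\subseteq I$ is an initial segment of $x$'s ranking. In the \emph{empty} cut all segments are empty, and in the \emph{full} cut all equal~$I$. We write $P\leq Q$ if $P_x\subseteq Q_x$ for all~$x$, and we put
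\[
U(P)=\bigcup_{x\in N}P_x,\qquad Z(P)=\bigcap_{x\in N}P_x,\qquad \partial P=U(P)-Z(P).
\]
Relative to a set $K\subseteq I$, the \emph{size} of $P$ is $|K\cap U(P)|$, and its \emph{width} is
\[
w_K(P)=\sum_{x\in N}\bigl|K\cap(U(P)-P_x)\bigr| .
\]
We call $P$ \emph{thin} if $w_K(P)<n^2$. We say that $P$ \emph{splits} a set of items if $U(P)$ contains some of them but not all.

\begin{lemma}\label{lem:restore}
Let $K$ be feasible, and let $A\subseteq I-K$ be a set of $n$ items that is split by no cut that is thin relative to~$K$. Then $K\cup A$ is feasible.
\end{lemma}

\begin{proofs}
Let $|K|=qn$ and $K'=K\cup A$. Suppose that some vector $(j_x)\in\{0,\dots,q+1\}^N$ violates the condition of Lemma~\ref{lem:hall} for~$K'$, and let $J=\sum_x j_x$. Let $P_x$ be the shortest initial segment that contains $\best_x(K',(j_x-1)n+1)$. Then $|K'\cap U(P)|\leq J-1$ and $|K'\cap P_x|\geq (j_x-1)n+1$. Therefore
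\[
w_K(P)\leq w_{K'}(P)\leq n(J-1)-\sum_{x\in N}\bigl((j_x-1)n+1\bigr)=n^2-2n .
\]
So $P$ is thin and does not split~$A$.

Suppose first that $A\cap U(P)=\emptyset$. Then $K'\cap P_x=K\cap P_x$ for every~$x$. In particular $j_x\leq q$, and the same vector violates the condition for~$K$. This is a contradiction.

Now suppose that $A\subseteq U(P)$. Put $j'_x=\max(j_x-1,0)\leq q$. Since $|A|=n$, the segment $P_x$ contains $\best_x(K,(j'_x-1)n+1)$. Lemma~\ref{lem:hall} for $K$ gives $|K\cap U(P)|\geq\sum_x j'_x\geq J-n$. Adding the items of $A$ gives $|K'\cap U(P)|\geq J$, again a contradiction.
\end{proofs}

Among the feasible sets of minimum deletion cost, fix a set $K$ with the most items. Costs are nonnegative, so by Lemma~\ref{lem:restore} any $n$ items outside $K$ are split by some thin cut.

For $0\leq u\leq|K|$, let $C^u$ be the cut in which $C^u_x$ is the longest initial segment containing exactly $u$ items of~$K$. Every cut $P$ of size at most $u$ satisfies $P\leq C^u$, and $C^{|K|}$ is the full cut. Let
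\[
0=u_0<u_1<\dots<u_\ell=|K|
\]
be the sizes that thin cuts attain. Both extremes occur because the empty and the full cut have width zero.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item For every $u\in\{u_0,\dots,u_\ell\}$, we have $|K\cap\partial C^u|<2n^2$.
\item Let $u<u'$ be consecutive members of $\{u_0,\dots,u_\ell\}$, and let $E=U(C^{u'})-U(C^u)$. There is a cut $R$ such that $M=E\cap Z(R)$ satisfies
\[
|M-K|<n\qquad\mbox{and}\qquad|K\cap(E-M)|<3n^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proofs}
For the first part, let $Q$ be a thin cut of size~$u$. Then $Q\leq C^u$, and for every agent $x$,
\[
|K\cap(C^u_x-Q_x)|=u-|K\cap Q_x|=|K\cap(U(Q)-Q_x)| .
\]
Consider an item of $K\cap\partial C^u$. If it lies in $U(Q)$, then it lies in $U(Q)-Q_x$ for some~$x$. Otherwise it lies in $C^u_x-Q_x$ for some~$x$. Each kind accounts for at most $w_K(Q)<n^2$ items.

For the second part, let $R=C^{u'-n}$ if $u'\geq n$, and let $R$ be the empty cut otherwise. We claim that no thin cut $P$ splits~$M$. This is clear if $R$ is the empty cut, so assume $u'\geq n$. If $P$ has size at most $u$, then $P\leq C^u$, so $U(P)$ is disjoint from~$M$. Otherwise $P$ has size at least~$u'$. Since $w_K(P)<n^2$, some agent $x$ has $|K\cap P_x|>u'-n$, and then $P_x\supseteq R_x\supseteq M$. This proves the claim. By the choice of $K$, it follows that $|M-K|<n$.

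Finally, an item of $K\cap(E-M)$ lies either in $\partial C^{u'}$ or in $C^{u'}_x-R_x$ for some~$x$. By the first part there are fewer than $2n^2$ items of the first kind. There are at most $n$ of the second kind for each~$x$.
\end{proofs}

\subsubsection{The Algorithm}

By Lemma~\ref{lem:chain}, the part of $K$ between two consecutive cuts is determined by $O(n^2)$ choices. We now build a graph whose paths make these choices and check proportionality along the way. The graph is defined without reference to~$K$.

\begin{construction}[The State Graph]\label{con:graph}
\rm
A \emph{state} is a tuple $(C,u,X,o,a)$ that consists of a cut $C$, an integer $0\leq u\leq m$, a set $X\subseteq\partial C$ with $|X|<2n^2$, a map $o:X\to N$, and integers $a_x$ with $u/n\leq a_x\leq m$ for $x\in N$.

Let $(C,u,X,o,a)$ and $(C',u',X',o',a')$ be states with $C\leq C'$, $C\neq C'$, and $a_x\leq a'_x$ for all~$x$. Put $E=U(C')-U(C)$. For each $Y\subseteq E$ that meets the following four conditions, there is an arc from the first state to the second with \emph{label}~$Y$. Its length is the total deletion cost of $E-Y$.
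\begin{enumerate}
\item $Y=((E\cap Z(R))-A)\cup B$ for some cut $R$ and some sets $A,B\subseteq I$ with $|A|<n$ and $|B|<3n^2$.
\item $X'=(X\cup Y)\cap\partial C'$, and $o$ and $o'$ agree on $X\cap X'$.
\item For every $x$, the set $L_x=(X\cup Y)\cap(C'_x-C_x)$ has exactly $u'-u$ items.
\item The pairs $(x,j)$ with $a_x<j\leq a'_x$ can be matched to distinct items as follows. The item matched to $(x,j)$ lies in $L_x$, is among the first $(j-1)n+1-u$ items of $L_x$ in $x$'s ranking, and is not mapped by $o$ or $o'$ to an agent other than~$x$.
\end{enumerate}
The \emph{start state} has the empty cut, $u=0$, and all $a_x=0$. A state is \emph{final} if its cut is full.
\end{construction}

Informally, each agent has passed $u$ kept items, and agent $x$ has received $a_x$ of those that it has passed. The set $X$ holds the kept items that some but not all agents have passed, and $o$ names their recipients.

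\begin{claim}\label{cla:sound}
For every path from the start state to a final state, the union $K$ of its labels is feasible, and the length of the path is the cost of $I-K$.
\end{claim}

\begin{proofs}
The sets $E$ along the path partition~$I$, which gives the statement about the length.

By induction, every state on the path has $X=K\cap\partial C$. Indeed, on any arc an item of $\partial C'$ lies in $E$ or in $\partial C$, so Condition~2 carries the equality forward. An item of $C'_x-C_x$ also lies in $E$ or in $\partial C$, so $L_x=K\cap(C'_x-C_x)$. Condition~3 now gives $|K\cap C_x|=u$ at every state. Hence the item matched to $(x,j)$ in Condition~4 is among $x$'s best $(j-1)n+1$ items of~$K$.

We next show that no item is matched on two different arcs. Suppose that $e$ is matched to a pair of $x$ on one arc and to a pair of $y$ on a later arc. Then $e$ enters $x$'s segment on the first arc and $y$'s segment on the second, so $x\neq y$. At every state between the two arcs, $e$ lies in $K\cap\partial C=X$. By Condition~2, all these states map $e$ to the same agent. By Condition~4, this agent is both $x$ and~$y$, which is impossible.

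At the final state $u=|K|$ and $a_x\geq|K|/n$. So for every $x$ and every $j\leq\lceil|K|/n\rceil$, we have given $x$ at least $j$ of its best $(j-1)n+1$ items of~$K$. This yields a proportional allocation of~$K$.
\end{proofs}

\begin{claim}\label{cla:complete}
Some path from the start state to a final state has length equal to the minimum deletion cost.
\end{claim}

\begin{proofs}
Take the optimal set $K$ of Lemma~\ref{lem:chain} and a proportional allocation $\pi$ of it. Follow the empty cut by $C^{u_0},\dots,C^{u_\ell}$, omitting $C^{u_0}$ if it is the empty cut. At each of these cuts $C$, let $u$ be the common value of $|K\cap C_x|$. Let $X=K\cap\partial C$, let $o$ be the restriction of $\pi$ to~$X$, and let $a_x$ be the number of items of $K\cap C_x$ that $\pi$ gives to~$x$. These are states, by the first part of Lemma~\ref{lem:chain} and the proportionality of~$\pi$.

Label each step with $Y=K\cap E$. Condition~1 holds by the second part of Lemma~\ref{lem:chain}; on the step into $C^{u_0}$ it holds because $Y=\emptyset$. Conditions~2 and~3 hold by the definitions. For Condition~4, match $(x,j)$ to the $j$th best item that $\pi$ gives to~$x$.
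\end{proofs}

\begin{proofs}[Proof of Theorem~\ref{thm:algorithm}]
If $n>m$, only the empty set is feasible. So assume $2\leq n\leq m$. A state is described by $O(n^2)$ integers between $0$ and~$m$, and so is a triple $(R,A,B)$ in Condition~1. Condition~4 is a bipartite matching problem. The state graph can therefore be built in time $m^{O(n^2)}$, apart from arithmetic on costs. It is acyclic because the cuts increase along arcs. By Claims~\ref{cla:sound} and~\ref{cla:complete}, a shortest path from the start state to a final state gives an optimal set, and the matchings along the path give the allocation.
\end{proofs}

\subsection{Proving the Lower Bound}

We reduce from Grid Tiling, which is due to Marx~\cite{Mar07}.

\subsubsection*{Grid Tiling}

\begin{description}
\item[Given:] Integers $k$ and $\nu$, and a nonempty set $S_{i,j}\subseteq[\nu]\times[\nu]$ of \emph{options} for each \emph{cell} $(i,j)\in[k]\times[k]$.
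\item[Question:] Can we choose one option for each cell so that the options of $(i-1,j)$ and $(i,j)$ always agree in the first coordinate, and the options of $(i,j-1)$ and $(i,j)$ always agree in the second?
\end{description}

Grid Tiling is W[1]-hard with respect to $k$, and under ETH it cannot be solved in time $f(k)\,\nu^{o(k)}$ for any computable~$f$~\cite[Theorem~14.28]{CFK15}. We call a pair of adjacent cells a \emph{link}. A link is vertical or horizontal, and it \emph{compares} the first or the second coordinate accordingly. There are $2k(k-1)$ links.

Our items come in blocks, and all agents rank the blocks in the same order, except that some agents postpone certain items. An agent who has postponed a kept item reaches one position further into the following blocks. We arrange that a block can be kept only if every agent reaches far enough. The number of blocks that can be kept will then measure how well adjacent options agree.

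\begin{construction}[An Instance from a Grid]\label{con:grid}
\rm
Let $r=\lceil\sqrt{k}\rceil$ and $D=r+2$.

\emph{Agents.} There are $D+2$ \emph{plain} agents, one \emph{selector}, two \emph{guards}, and $8r$ \emph{testers}. Thus $n=9r+7$. The testers are indexed by
\[
\{\mbox{vertical},\mbox{horizontal}\}\times\{0,1\}\times\{+,-\}\times[r].
\]

\emph{Blocks.} The sequence of blocks starts with an \emph{opening} block. We then go through the cells in row-major order. For cell $(i,j)$ we append a \emph{selection} block. After it, for the link to $(i-1,j)$ and for the link to $(i,j-1)$, as far as these exist, we append two \emph{phases}, one with sign $+$ and one with sign~$-$. Each phase consists of $\nu$ blocks. The phase with sign $\sigma$ belongs to the tester
\[
(\mbox{vertical},\,i\bmod 2,\,\sigma,\,\lceil j/r\rceil)
\quad\mbox{or}\quad
(\mbox{horizontal},\,j\bmod 2,\,\sigma,\,\lceil j/r\rceil),
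\]
according to the orientation of its link. A phase \emph{involves} the two cells of its link. The at most eight phases that involve any one cell belong to different testers.

\emph{Items.} Each block $B$ contains a \emph{standard} item $g_{B,x}$ for each agent~$x$, called $x$'s \emph{own} item. There is one exception: in the selection block of a cell, the selector has no own item, and the block instead contains one item for each option of the cell. We call these items options too.

\emph{Postponed items.} Each guard postpones the selector's item of the opening block to the very end of its ranking. For each of its phases, a tester postpones all options of the two cells involved. Let $e$ be such an option, and let $c(e)$ be the coordinate that the link compares. The tester ranks $e$ between the $\tau(e)$th block of the phase and the block that follows it in the sequence, if any. Here $\tau(e)=c(e)$ if the sign is~$+$, and $\tau(e)=\nu+1-c(e)$ if the sign is~$-$. Items postponed to the same place are ordered arbitrarily. Nothing else is postponed.

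\emph{Depths.} We define a number $\delta(B,x)$ for each block $B$ and agent~$x$. It is $0$ for plain agents and for the selector. For a guard it is $0$ in the opening block and $1$ in all other blocks. For a tester $x$, it is the number of cells such that the cell's selection block comes strictly before~$B$, and a phase of $x$ that involves the cell contains $B$ or comes after~$B$.

\emph{Rankings.} Each agent ranks the blocks in sequence. Its \emph{section} for $B$ consists of the items of $B$ that it does not postpone, ordered as follows. Fix a reference order of the standard items of $B$ that begins with the $D+2$ items of the plain agents, and fix an order of the options in~$B$.
\begin{itemize}
\item In a selection block, the selector lists the options and then the standard items. Each guard lists the options, then its own item, and then the other standard items. Both use the fixed orders.
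\item In all other cases, $x$ lists the standard items in reference order, except that its own item is moved to position $\delta(B,x)+1$. Any options that $x$ does not postpone come last, in their fixed order.
\end{itemize}

\emph{Budget.} Let $T=1+k^2+2k(k-1)(\nu+1)$ and $b=m-nT$.
\end{construction}

The rankings are well defined because $\delta(B,x)\leq D$ always holds. Only testers need checking. All phases that involve a cell end before the selection block of the cell $k+1$ places later. So the cells counted in $\delta(B,x)$ lie among $k+1$ consecutive cells. The phases of $x$ involve at most $r+1$ columns, and $k+1$ consecutive cells include at most $r+2$ cells from these columns.

Let $K\subseteq I$. A block is \emph{used} if it meets~$K$. It is \emph{complete} if $K$ contains all of its standard items and, in the case of a selection block, exactly one of its options. A complete block has exactly $n$ items in~$K$. Let $d(B,x)$ be the number of items of $K$ that belong to blocks before $B$ but that $x$ ranks after its section for~$B$. If no cell with a selection block before $B$ has more than one option in $K$, then
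\begin{equation}\label{eq:depth}
d(B,x)\leq\delta(B,x)\leq D .
\end{equation}

\begin{claim}\label{cla:blocks}
A set $K$ is feasible if and only if every used block $B$ is complete and satisfies $d(B,x)=\delta(B,x)$ for all agents~$x$.
\end{claim}

\begin{proofs}
Suppose that the condition holds. In each used block, give each agent its own item, and give the option, if there is one, to the selector. The item that $x$ receives from the $j$th used block $B$ has position $\delta(B,x)+1$ among the items of $K$ in $x$'s section. Its position in $x$'s ranking of $K$ is therefore
\[
(j-1)n-d(B,x)+\delta(B,x)+1=(j-1)n+1 .
\]
So the allocation is proportional.

Conversely, let $K$ be feasible, and fix a matching of its slots to eligible items. We show by induction on $q$ that the first $q$ used blocks satisfy the condition, and that their $qn$ items in $K$ are exactly the items matched to the slots $(x,j)$ with $j\leq q$. This is trivial for $q=0$. Suppose that it holds for $q$, and let $B$ be the next used block. As $n$ divides $|K|$, the slots $(x,q+1)$ exist. Inequality~(\ref{eq:depth}) applies to~$B$.

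Agent $x$ ranks exactly $qn-d(B,x)$ items of $K$ before its section for $B$, and all of them are matched to earlier slots. Hence:
\begin{quote}
$(\ast)$ The slot $(x,q+1)$ is matched to one of the first $d(B,x)+1$ items of $K$ that $x$ ranks from the start of its section for $B$ onward.
\end{quote}
A plain agent postpones nothing, so it receives its favorite item of $K\cap B$. The $D+2$ plain agents receive distinct items, and they all list the options last and in the same order. So $K$ contains at least $D+2$ standard items of~$B$. No agent postpones more than one standard item. Thus every section for $B$ contains at least $D+1$ items of $K$, and by $(\ast)$ all $n$ slots $(x,q+1)$ are matched into~$B$.

If $B$ is not a selection block, it has only $n$ items, so it is complete. Suppose that $B$ is a selection block. The selector and the guards list the options first, in the same order, and each of them has $d(B,x)\leq 1$. If $K$ contained two or more options of $B$, then by $(\ast)$ these three agents would all be matched to the first two. So $K$ contains at most one option of~$B$. Since $B$ has only $n-1$ standard items, it is again complete. In both cases, the $n$ items of $K\cap B$ are exactly those matched to the slots $(x,q+1)$.

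It remains to show $d(B,x)\geq\delta(B,x)$ when $x$ is a guard or a tester. For any agent $y$, each of the first $D+1$ items of $K$ in $y$'s section is $y$'s own item, an item of a plain agent, or the option. By $(\ast)$, the item $g_{B,x}$ can therefore be matched only to $(x,q+1)$. It has position $\delta(B,x)+1$ among the items of $K$ in $x$'s section, so $(\ast)$ gives $d(B,x)\geq\delta(B,x)$.
\end{proofs}

\begin{claim}\label{cla:count}
There is a feasible set with at least $nT$ items if and only if the Grid Tiling instance has a solution.
\end{claim}

\begin{proofs}
Let $K$ be feasible. By Claim~\ref{cla:blocks}, $|K|$ is $n$ times the number of used blocks, and each cell has at most one option in~$K$. Consider a phase with tester $x$, and suppose that its $t$th block $B$ is used. Since $d(B,x)=\delta(B,x)$, every cell counted in $\delta(B,x)$ has an option in $K$ that $x$ ranks after its section for~$B$. In particular, the two cells of the phase have options $e$ and $e'$ in $K$, and $t\leq\min(\tau(e),\tau(e'))$.

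Hence the two phases of a link have no used blocks if one of its cells has no option in~$K$. Otherwise, writing $c=c(e)$ and $c'=c(e')$, they have at most
\[
\min(c,c')+\min(\nu+1-c,\;\nu+1-c')=\nu+1-|c-c'|
\]
used blocks. So at most $T$ blocks are used. If exactly $T$ are used, then every cell has an option in $K$, and $c=c'$ on every link. These options solve the Grid Tiling instance.

Conversely, take a solution. Let $K$ contain the chosen options together with all standard items of the opening block, of the selection blocks, and of the first $\tau(e)=\tau(e')$ blocks of each phase, where $e$ and $e'$ are the chosen options of the two cells involved. This uses $T$ blocks, all of them complete. Let $B$ be a used block. For a tester $x$, the chosen option of every cell counted in $\delta(B,x)$ is ranked after $x$'s section for~$B$. Each guard ranks the selector's item of the opening block last. So $d(B,x)=\delta(B,x)$ for all $x$, and $K$ is feasible by Claim~\ref{cla:blocks}.
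\end{proofs}

\begin{proofs}[Proof of Theorem~\ref{thm:lower}]
Construction~\ref{con:grid} takes time polynomial in $k$ and $\nu$, and Claim~\ref{cla:count} shows that it is a reduction. It has $n=9\lceil\sqrt{k}\rceil+7$ agents, which gives W[1]-hardness. Since $n^2=O(k)$ and $m=(k\nu)^{O(1)}$, an algorithm with running time $f(n)\,m^{o(n^2)}$ would solve Grid Tiling in time $f'(k)\,\nu^{o(k)}$ for a computable~$f'$. This contradicts ETH.
\end{proofs}

\subsection{Proving Resistance for a Fixed Allocation}

Our last reduction is from a problem that Yu, Hoogeveen, and Lenstra~\cite{YHL04} proved NP-complete in the strong sense.

\subsubsection*{Restricted Numerical Three-Dimensional Matching}

\begin{description}
\item[Given:] Integers $u_1\geq\dots\geq u_q\geq 0$ and an integer $s$ such that $\sum_{j}u_j+q(q+1)=qs$.
\item[Question:] Are there permutations $\lambda$ and $\mu$ of $[q]$ such that $u_j+\lambda(j)+\mu(j)=s$ for every~$j$?
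\end{description}

\begin{proofs}[Proof of Theorem~\ref{thm:fixed}]
Membership in NP is clear. Fix $n\geq 3$, and let the agents be $1,\dots,n$. The \emph{value} of a pair $(y,z)\in[q]\times[q]$ is $s-y-z$. We create one item for each pair whose value occurs among $u_1,\dots,u_q$, and we allocate all these \emph{pair items} to agent~$1$. If there are fewer than $q$ of them, we output a fixed no-instance. Each agent $x\geq2$ is allocated $q$ \emph{markers} $d_{x,1},\dots,d_{x,q}$. The budget is $b=m-nq$.

Each ranking consists of stages $i=1,\dots,q$. Orders that we do not specify are arbitrary.
\begin{itemize}
\item In stage $i$, agent $1$ lists the pair items of value at least $u_i$ that it has not yet listed, followed by the markers $d_{2,i},\dots,d_{n,i}$.
\item In stage $i$, agent $x\geq 2$ lists $d_{x,i}$, then the other markers $d_{x',i}$, and then some pair items $(y,z)$. These are the ones with $y=i$ if $x=2$, and the ones with $z=i$ if $x\geq3$.
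\end{itemize}

In a proportional allocation all agents receive equally many items. So a solution $K$, which has at least $nq$ items, must consist of all markers and a set $F$ of exactly $q$ pair items. For such a set $K$, it is enough to check the proportionality conditions at the ends of the stages. They say that for every $i\in[q]$:
\begin{enumerate}
\item at least $i$ pairs in $F$ have value at least $u_i$;
\item at most $i$ pairs $(y,z)\in F$ have $y\leq i$; and
\item at most $i$ pairs $(y,z)\in F$ have $z\leq i$.
\end{enumerate}
If $\lambda$ and $\mu$ solve the given instance, then $F=\{(\lambda(j),\mu(j)) : j\in[q]\}$ meets these conditions.

Conversely, suppose that $F$ meets them. Then the $i$th largest value in $F$ is at least~$u_i$, the $i$th smallest first coordinate is at least~$i$, and the $i$th smallest second coordinate is at least~$i$. For each pair, the value and the two coordinates add up to~$s$. Summing over $F$ gives
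\[
qs\;\geq\;\sum_{j}u_j+q(q+1)\;=\;qs .
\]
So all $3q$ inequalities are equalities. The values in $F$ are thus $u_1,\dots,u_q$, and each coordinate takes every value in $[q]$ exactly once. This gives the required permutations.
\end{proofs}

\section{Conclusions}

We determined how the complexity of deleting items to achieve proportionality depends on the number of agents. When the mediator may choose the allocation, the problem is solvable in polynomial time for every fixed number of agents. Under ETH, the best possible degree of that polynomial grows as $\Theta(n^2)$. When the allocation is fixed, the problem is easy for two agents and NP-complete for three or more.

We did not try to minimize the constant in the exponent, and the algorithm as stated is not meant for practical use. It also relies on strict rankings, and on the fact that putting an item back never raises the cost. It therefore does not directly cover rankings with ties, or control by adding as few items as possible.

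\end{document}
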